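\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\K{\mathcal K}
\def\ii{\sqrt{-1}}
\def\supp{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Isolation made to order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which patterns of geometric isolation can occur among the cusps of a hyperbolic $3$-manifold: all of them do, with no auxiliary cusps. First-order isolation and the partition into strongly isolated sets of cusps can be prescribed at the same time, subject only to the obvious restrictions. In particular, for every $n\ge3$ there is an $n$-cusped manifold whose cusps are in Brunnian isolation. The examples come from a conservation law for centrally symmetric octahedra.
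\end{abstract}

\maketitle

\section{Geometric isolation}

\subsection{Definitions}

Let $M$ be a connected, orientable, complete hyperbolic $3$-manifold of finite volume, with cusps labelled by $[n]=\{1,\dots,n\}$, where $n\ge2$. Choose a positively oriented basis of each cusp group, and let $u_i,v_i$ be the complex lengths of its two elements. We use the following standard facts \cite{Th,NZ}.

The representations near the holonomy of $M$ are parameterized up to conjugacy by $u=(u_1,\dots,u_n)$ near $0$, each $u_i$ being defined up to sign. Cusp $i$ is complete exactly when $u_i=0$. The Dehn filling coefficients, defined by $p_iu_i+q_iv_i=2\pi\ii$, range over a neighborhood of $(\infty,\dots,\infty)$. Finally, there is a holomorphic \emph{potential} $\Phi(u)$, even in each variable, with $\Phi(0)=0$ and $v_i=\frac12\partial\Phi/\partial u_i$. When $u_j=0$, the shape of cusp $j$ is $\tau_j=\frac12\partial^2\Phi/\partial u_j^2$.

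The following notions are due to Neumann and Reid \cite{NR}. In each of them, the cusps not mentioned are kept complete.

\begin{defn}
Cusp $j$ is \emph{geometrically isolated} from $S\subset[n]\setminus\{j\}$ if all sufficiently long Dehn fillings of cusps in $S$ preserve its shape. Cusps $i$ and $j$ are \emph{first-order isolated} if $\partial\tau_j/\partial(u_i^2)$ vanishes at $0$. Disjoint sets $I,J$ are \emph{strongly isolated} if the $v_i$ with $i\in I$ do not depend on the $u_j$ with $j\in J$.
\end{defn}

\begin{defn}
The \emph{isolation pattern} of $M$ is the triple $(\K,G,\B)$, where
\begin{itemize}
\item $\K_j$ is the family of sets from which cusp $j$ is geometrically isolated;
\item $G$ is the graph on $[n]$ joining the pairs that are not first-order isolated;
\item $\B$ is the partition of $[n]$ whose unions of blocks are the sets strongly isolated from their complements.
\end{itemize}
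\end{defn}

\begin{thm}\label{main}
A triple $(\K,G,\B)$ is the isolation pattern of a hyperbolic $3$-manifold with exactly $n$ cusps if and only if
\begin{enumerate}
\item[(a)] each $\K_j$ contains $\emptyset$ and is closed under taking subsets;
\item[(b)] if $ij$ is an edge of $G$, then $\{i\}\notin\K_j$ and $\{j\}\notin\K_i$;
\item[(c)] each minimal subset of $[n]\setminus\{j\}$ not in $\K_j$ lies in the block containing $j$.
\end{enumerate}
Each such triple is realized by infinitely many manifolds in which, for $S\in\K_j$, every hyperbolic Dehn filling of cusps in $S$, long or not, preserves the shape of cusp $j$.
\end{thm}

Conditions (b) and (c) hold when $G$ has no edges and $\B$ has one block. So (a) is the only restriction on geometric isolation itself. Taking $\K_j$ to consist of the proper subsets of $[n]\setminus\{j\}$ gives the following.

\begin{cor}\label{brunn}
For every $n\ge3$ there is a hyperbolic $3$-manifold with exactly $n$ cusps in Brunnian isolation. That is, a hyperbolic filling of at most $n-2$ cusps preserves the shapes of all the others, while any $n-1$ cusps have a filling that changes the shape of the last.
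\end{cor}

\subsection{The potential function}

For $\beta\in\Z_{\ge0}^n$ write $u^{2\beta}=\prod u_i^{2\beta_i}$. Call $\beta$ \emph{mixed} if its support has at least two elements, and say that $\beta$ \emph{occurs} if $u^{2\beta}$ has nonzero coefficient in $\Phi$. Let $\delta_j$ and $\mathbf 1_S$ be the indicator vectors of $\{j\}$ and $S$.

A holomorphic function that vanishes at all sufficiently long fillings vanishes identically, by the identity theorem applied one cusp at a time. Thus, as in \cite{NR}, isolation can be read off from $\Phi$:
\begin{enumerate}
\item[(i)] $j$ fails to be geometrically isolated from $S$ exactly when some mixed $\beta$ occurs with $\beta_j=1$ and $\supp\beta\subset S\cup\{j\}$;
\item[(ii)] $i,j$ fail to be first-order isolated exactly when $\delta_i+\delta_j$ occurs;
\item[(iii)] $I,J$ fail to be strongly isolated exactly when some $\beta$ occurs whose support lies in $I\cup J$ and meets both sets.
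\end{enumerate}
These criteria define the \emph{isolation relations} of any power series in the $u_i^2$. We shall prescribe the potential itself, up to higher terms.

\begin{thm}\label{pot}
Let $\A\subset\Z_{\ge0}^n$ be a finite set of mixed vectors. There are infinitely many hyperbolic $3$-manifolds with exactly $n$ cusps whose potential has the form
\begin{equation}\label{form}
\Phi=\sum_iP_i(u_i)+\sum_{\alpha\in\A}u^{2\alpha}U_\alpha+\sum_{\alpha\in\A}\ \sum_{j:\,\alpha_j=1}u^{4(\alpha-\delta_j)}R_{\alpha,j}.
\end{equation}
Here $U_\alpha(0)\ne0$, all the functions are even in each variable, and each $U_\alpha$ or $R_{\alpha,j}$ depends only on the variables in the monomial it multiplies. Moreover, every hyperbolic Dehn filling of these manifolds is given by a point of a polydisc on which $\Phi$ converges.
\end{thm}

For example, take $\A=\{(1,p),(q,1)\}$ with $p,q\ge2$. The changes in the two cusp shapes then vanish to orders exactly $2p$ and $2q$. So isolation to any finite order does not imply isolation, even for manifolds with two cusps.

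If extra cusps are allowed, the last sum can be removed.

\begin{thm}\label{link}
For every $\A$ as above there is a hyperbolic link in $S^3$ with $n$ distinguished components whose potential, with the other cusps kept complete, has the form \eqref{form} with all $R_{\alpha,j}=0$. Consequently, the isolation relations of an arbitrary power series in $u_1^2,\dots,u_n^2$ are exactly those among $n$ cusps of some hyperbolic link complement.
\end{thm}

To see the last assertion, note that
\begin{equation}\label{same}
\textstyle\sum_{\A}u^{2\alpha}U_\alpha\ \text{ and }\ \sum_{\A}u^{2\alpha}\ \text{ have the same isolation relations.}
\end{equation}
Indeed, if a mixed $\beta$ witnesses one of (i)--(iii), then so does every $\alpha\le\beta$ with the same support. Each $\beta$ occurring in the first series lies above an element of $\A$ with the same support. Conversely, each element of $\A$ that is minimal among those with its support does occur in the first series. This proves \eqref{same}. Given a power series, we now take $\A$ to be the finite set of vectors $(\min(\beta_i,2))_i$, for $\beta$ mixed and occurring in it.

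\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{pot}]
By (iii), the blocks of $\B$ are the components of the hypergraph formed by the supports of the occurring vectors. So (a)--(c) follow from (i)--(iii).

Conversely, let $\A$ consist of the vectors $\delta_j+2\cdot\mathbf 1_S$ for $S$ minimal not in $\K_j$, the vectors $\delta_i+\delta_j$ for edges $ij$ of $G$, and the vectors $2\cdot\mathbf 1_B$ for blocks $B$ with at least two elements. By (a)--(c), the series $\sum_\A u^{2\alpha}$ has pattern $(\K,G,\B)$. By \eqref{same}, so do the first two sums in \eqref{form}. A vector occurring in the third sum has no entry equal to $1$, and its support is a proper subset of a block. Such terms therefore do not affect $\K$ or $G$, do not join different blocks, and cannot cancel a term supported on a whole block.
\end{proof}

\subsection{Earlier constructions}

Neumann and Reid \cite{NR} obtained isolated cusps from rigid totally geodesic surfaces, and first-order isolation was also studied by Kapovich \cite{Ka}. Calegari \cite{Ca1} proved that a small orbifold of theirs has strongly isolated cusps. The work closest to ours is \cite{Ca2}, where he derived isolation from mutation and from Napoleon's theorem. There he introduced Brunnian isolation for three cusps and exhibited it in a six-component link complement. He also gave an orbifold in which a cusp is isolated from another to first order only.

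Later, Frigerio \cite{Fr} found manifolds with geodesic boundary and arbitrarily many mutually isolated cusps. Isolation has since been used to study hidden symmetries \cite{CDH}, and strong isolation with some cusps held complete appears in Jeon's work on holonomy varieties \cite{Je}. I know of no earlier classification of isolation patterns, and of no earlier example as in Corollary \ref{brunn} with $n\ge4$.

We borrow several ideas. Deforming a reflection group by opening an ideal vertex into an edge is reflective Dehn filling, for which see \cite{KS}. Splicing cusps along triangles is a form of Adams' belted sum \cite{Ad}. That potentials add under such gluings is familiar from fundamental shadow links; see \cite[Proposition 5.6]{PW}. Our additional ingredient is a piece that \emph{multiplies} deformations. Trees of these pieces produce monomials, and belted sums add them up.

\section{Centrally symmetric octahedra}

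We work in Minkowski space $\R^{1,3}$, with form of signature $(-,+,+,+)$, and in the Klein model $\{(1,y_1,y_2,y_3)\}$. A unit spacelike vector $f$ defines a half-space $\{\ip{\cdot}{f}\le0\}$ and a reflection $r_f$. Two half-spaces meet at dihedral angle $\theta$ when $\ip f{f'}=-\cos\theta$. For germs of real-analytic functions, $F\doteq F'$ means that $F$ is $F'$ times a germ that is nonzero at the base point.

Fix $\kappa\in\{\frac12,1\}$. We use $\kappa=\frac12$ for Theorem \ref{pot} and $\kappa=1$ for Theorem \ref{link}. Put
\[
\rho=\sqrt{\frac{1+3\kappa}{1+\kappa}},\qquad E_0=(1+3\kappa)^2.
\]

\subsection{Rings}

A \emph{ring} is a quadruple of unit vectors $(f_1,f_2,f_3,f_4)$ with $\ip{f_i}{f_{i+1}}=-\kappa$, indices taken mod $4$. We consider only rings near the one given by $s=t=0$ in the normal form
\begin{equation}\label{normal}
\begin{aligned}
f_1,f_3&=(a\cosh t,\ \pm\sqrt{1+a^2},\ 0,\ a\sinh t), & ab\cosh2t&=\kappa,\\
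f_2,f_4&=(b\cosh t,\ 0,\ \pm\sqrt{1+b^2},\ -b\sinh t), & a/b&=e^{2s}.
\end{aligned}
\end{equation}
For $s=t=0$, the four planes are perpendicular to $y_3=0$ and cut out a regular quadrilateral in it.

Every nearby ring has this form in an orthonormal frame depending analytically on the ring. Indeed, the vectors $f_1-f_3$ and $f_2-f_4$ are orthogonal to each other and to the timelike vectors $f_1+f_3$ and $f_2+f_4$. The former two give the middle axes, and the bisector of the latter two gives the first axis. The last basis vector $\nu$ is determined up to sign, and reversing it replaces $t$ by $-t$. Exchanging $f_2$ and $f_4$ does not change $(s,t)$. We shall use the identity
\begin{equation}\label{dep}
\frac{f_1+f_3}{a}-\frac{f_2+f_4}{b}=4\sinh t\cdot\nu .
\end{equation}

Define
\[
E=(\kappa-\ip{f_1}{f_3})(\kappa-\ip{f_2}{f_4})=(1+\kappa+2a^2)(1+\kappa+2b^2).
\]
Expanding,
\[
E=(1+\kappa)^2+4\kappa(1+\kappa)\frac{\cosh2s}{\cosh2t}+\frac{4\kappa^2}{\cosh^22t}
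=E_0+8\kappa(1+\kappa)(s^2-\rho^2t^2)+\cdots.
\]
This is an analytic function of $s^2$ and $t^2$. Hence $E-E_0\doteq s^2-\psi(t)^2$ for an odd analytic function $\psi$ with $\psi'(0)=\rho$. The functions
\[
\xi=s+\psi(t),\qquad \eta=s-\psi(t)
\]
are therefore coordinates on the space of rings up to isometry, and
\begin{equation}\label{E}
E-E_0\doteq\xi\eta .
\end{equation}
Reversing $\nu$ exchanges $\xi$ and $\eta$.

Our pieces will have regular quadrilateral faces, called \emph{ports}, each surrounded by a ring. We always let $\nu$ point into the piece, and we think of $\xi$ as the input at the port and $\eta$ as the output.

\subsection{Gates}

Let $A=\operatorname{diag}(1,-1,-1,-1)$, the reflection in the point $o=(1,0,0,0)$. Put $h=\sqrt{(1+3\kappa)/2}$ and $e_p=(h,h\epsilon_p/\rho)$, where
\[
\epsilon_0=(1,1,1),\quad\epsilon_1=(1,-1,-1),\quad\epsilon_2=(-1,1,-1),\quad\epsilon_3=(-1,-1,1).
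\]
These are unit vectors satisfying
\begin{equation}\label{gate}
\ip{e_p}{Ae_q}=-\kappa\qquad(p\ne q).
\end{equation}
The eight vectors $e_p,Ae_p$ define the octahedron $\sum|y_i|\le\rho$. Truncate it along the planes $y_i=\pm1/\rho$ polar to its vertices. The result is a compact truncated octahedron if $\kappa=\frac12$, and an ideal cuboctahedron if $\kappa=1$.

A \emph{gate} is the quotient of this polyhedron by $A$, with the eight original faces made into mirrors. It is an orbifold with three totally geodesic ports. Port $i$ is the face $y_i=1/\rho$, and its ring is
\[
(e_0,\ Ae_j,\ e_i,\ Ae_k),\qquad\{i,j,k\}=\{1,2,3\}.
\]
A \emph{deformation} of the gate is a nearby quadruple of unit vectors $e_p$ satisfying \eqref{gate}, taken up to rotation about $o$. Let $s_i,t_i,\xi_i,\eta_i$ be the coordinates of the ring at port $i$.

\begin{thm}\label{mult}
The inputs $\xi_1,\xi_2,\xi_3$ are analytic coordinates on the space of deformations of the gate, and $\eta_i\doteq\xi_j\xi_k$ whenever $\{i,j,k\}=\{1,2,3\}$.
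\end{thm}

\begin{proof}
Write $e_p=(h_p,\mathbf n_p)$. By \eqref{gate}, $\kappa-\ip{e_p}{e_q}=2h_ph_q$ for $p\neq q$. This gives the conservation law:
\begin{equation}\label{cons}
E=4h_0h_1h_2h_3\quad\text{at each of the three ports.}
\end{equation}

The Gram matrix $Q$ of the vectors $\mathbf n_p\in\R^3$ has entries $Q_{pp}=1+h_p^2$ and $Q_{pq}=\kappa-h_ph_q$. So the deformation space is the hypersurface $\det Q=0$ near $(h,h,h,h)$. At that point $Q$ has rank $3$, with kernel spanned by $(1,1,1,1)$. Hence $d\det Q$ is a nonzero multiple of $\sum_{p,q} dQ_{pq}=-4h\sum_p dh_p$. The hypersurface is thus smooth, with tangent space $\sum dh_p=0$.

All differentials below are taken at the base point, where $a=b=\sqrt\kappa$ and $da=-db=\sqrt\kappa\,ds$. At port $i$ we have $h_0h_i-h_jh_k=a^2-b^2$, so
\[
h\,d(h_0+h_i-h_j-h_k)=4\kappa\,ds_i .
\]
In particular $s_1,s_2,s_3$ are coordinates. Pairing \eqref{dep} with $o$ gives
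\[
\frac{h_j+h_k}{b}-\frac{h_0+h_i}{a}=4\sinh t_i\,\ip o\nu .
\]
At the base point $\ip o\nu=h/(\rho\sqrt\kappa)$; for port $1$, for instance, $\nu=-(h/\sqrt\kappa)(1/\rho,1,0,0)$. Differentiating, we get $(h-\kappa/h)\,ds_i=(h/\rho)\,dt_i$. Since $h^2-\kappa=h^2/\rho^2$, this says that $ds_i=\rho\,dt_i$. So $d\eta_i=0$ and $d\xi_i=2\,ds_i$, and the $\xi_i$ are coordinates.

By \eqref{E} and \eqref{cons}, each coordinate $\xi_i$ divides the single function $E-E_0$. Therefore $E-E_0=\xi_1\xi_2\xi_3\,g$ with $g$ analytic, and $\eta_i\doteq\xi_j\xi_k\,g$.

It remains to show that $g(0)\ne0$. For this it suffices to find a curve along which $E-E_0$ vanishes to order exactly $3$. In the plane $h_1=h_2=h_3$, the matrix $Q$ is singular precisely when the Gram matrix of $\mathbf n_0$ and $\mathbf n_1+\mathbf n_2+\mathbf n_3$ is, that is, when
\[
D:=(1+h_0^2)(1+2\kappa-h_1^2)-3(\kappa-h_0h_1)^2=0 .
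\]
This is a smooth curve, since $\partial D/\partial h_0=-2h(1+\kappa)$ at the base point. The curve $4h_0h_1^3=E_0$ is also smooth, and is parameterized by $h_0=hw^{3/2}$, $h_1=hw^{-1/2}$. Along it,
\begin{align*}
D&=\frac{h^2}{w}\Big((1+2\kappa)w^4-(2+6\kappa)w^3+6\kappa w^2+2(1-\kappa)w-1\Big)\\
&=\frac{h^2}{w}\,(w-1)^3\big((1+2\kappa)w+1\big).
\end{align*}
The two curves meet with multiplicity $3$, so $E-E_0$ vanishes to order $3$ along $D=0$.
\end{proof}

\subsection{Terminals}

We next need a piece that connects a port to a cusp. Start with the ring $s=t=0$ of \eqref{normal}, and put
\[
\omega=\sqrt{\frac{\kappa}{1+\kappa}},\qquad c=\Big(\sqrt\kappa,\ -\frac{1-\kappa}{\sqrt{1+\kappa}},\ 0,\ 2\omega\Big).
\]
Then $c$ is a unit vector with $\ip c{f_1}=-1$ and
\begin{equation}\label{term}
\ip c{f_2}=\ip c{f_4}=-\kappa,\qquad\ip c{f_3}=1-2\kappa .
\end{equation}
The ring, the half-space $y_3\ge0$ and the half-space of $c$ cut out a combinatorial cube over the square $|y_1|,|y_2|\le\omega$. Truncate each vertex lying outside the closed unit ball along its polar plane, and make the five faces $c,f_1,\dots,f_4$ into mirrors. We call the result a \emph{terminal}. Its port is the face $y_3=0$. Explicitly:

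\begin{itemize}
\item If $\kappa=\frac12$, the top vertices of the cube are $(\omega,\pm\omega,\sqrt{2/3})$ and $(-\omega,\pm\omega,1/\sqrt6)$, where $\omega=1/\sqrt3$. The first two are truncated, giving triangles with angles $0,\pi/3,\pi/3$ that miss the port. The other two are finite vertices with dihedral angles $\pi/2,\pi/3,\pi/3$. There is exactly one ideal vertex, $(\omega,0,\sqrt{2/3})$.
\item If $\kappa=1$, the top vertices are $(\pm\omega,\pm\omega,\omega)$, where $\omega=1/\sqrt2$. All four are truncated, giving ideal triangles. The polyhedron is the right-angled ideal square antiprism.
\end{itemize}

In both cases let $\Delta_2$ and $\Delta_4$ be the triangles perpendicular to $c,f_1,f_2$ and to $c,f_1,f_4$. They meet at the ideal vertex where $c$ touches $f_1$. When $\kappa=1$ we call the other two triangles \emph{spare}.

The vectors $c,f_2,f_3,f_4$ are a basis. So each nearby ring determines, analytically, a nearby unit vector $c$ satisfying \eqref{term}. These configurations are the \emph{deformations} of the terminal. Set $x=1+\ip c{f_1}$. When $x=1-\cos\theta$ with $\theta>0$, the planes $c$ and $f_1$ meet at angle $\theta$. Let $\ell$ be the length of the segment of their common line that lies between the planes spanned by $(c,f_1,f_2)$ and $(c,f_1,f_4)$.

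\begin{lem}\label{terminal}
The functions $x,\xi$ are coordinates on the deformations of a terminal. There are analytic functions $Y,L$ with $\eta=Y(x,\xi)$ and $\ell=\theta L(\theta^2,\xi)$, and at the origin
\[
Y=0,\qquad Y_x\ne0,\qquad0\le Y_\xi<1,\qquad L_\xi\ne0 .
\]
If $\kappa=1$, then $\eta\doteq x$.
\end{lem}

\begin{proof}
Pairing \eqref{dep} with $c$ gives $(x-2\kappa)/a+2\kappa/b=4\sinh t\,\ip c\nu$. Put $\sigma=2/\sqrt{1+\kappa}$ and note that $\sigma\ge\rho$. At the base point $\ip c\nu=2\omega$, so
\[
dx=4\kappa(\sigma\,dt-ds)=\frac{2\kappa}{\rho}\big((\sigma-\rho)\,d\xi-(\sigma+\rho)\,d\eta\big).
\]
Thus $x,\xi$ are coordinates, $Y_x\neq0$, and $Y_\xi=(\sigma-\rho)/(\sigma+\rho)$.

For $x>0$ and $i=2,4$, the projection of $f_i$ orthogonal to $c$ and $f_1$ is $f_i+(\kappa/x)(c+f_1)$. These two vectors are timelike and represent the endpoints of the segment. Each has square $1-2\kappa^2/x$, and their inner product is $-1-2b^2-2\kappa^2/x$. Hence
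\[
\sinh^2\frac\ell2=\frac{x(1+b^2)}{2\kappa^2-x}.
\]
Since $x=2\sin^2(\theta/2)$, the length has the stated form, with $L(0,\xi)=\sqrt{1+b^2}/\kappa$. Along $x=0$ we have $ds=\sigma\,dt$ at the base point, so $db=-\sqrt\kappa\,ds\ne0$ there. Thus $L_\xi\ne0$.

Finally, let $\kappa=1$ and $x=0$. Then $c$ is orthogonal to $f_1-f_3$ and $f_2-f_4$. So $c$, $(f_1+f_3)/2$ and $(f_2+f_4)/2$ lie in a $2$-dimensional subspace, and their Gram determinant $(1+a^2)(1+b^2)-4$ vanishes. This says that $E=E_0$. By \eqref{E}, $\xi\,Y(0,\xi)=0$ for all $\xi$. Hence $x$ divides $Y$, and the quotient is nonzero at the origin.
\end{proof}

\subsection{Gluing}

Orient the two polyhedra once and for all. We glue copies of our pieces by two kinds of isometries, both reversing the boundary orientations.

A port may be glued to a port, with the sides $f_1,f_3$ going to $f_1,f_3$ respectively. Of the two such isometries, exactly one reverses the boundary orientation. Deformations of the two pieces \emph{match} there if the input of each equals the output of the other. Equivalently, the two rings have the same $s$ and opposite $t$.

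The triangle $\Delta_4$ of a terminal may be glued to the triangle $\Delta_2$ of a terminal by $y_2\mapsto-y_2$, which takes the sides $c,f_1$ to $c,f_1$. Deformations \emph{match} there if they have the same $x$.

Suppose that all ports and all triangles $\Delta_2,\Delta_4$ have been paired in this way. These faces are perpendicular to their neighbors, so the result is a hyperbolic orbifold $O$, whose boundary consists of the spare triangles, if any. The terminals are arranged in cycles. Each cycle carries a cusp whose cross-section is a closed band of congruent rectangles between two mirrors; in particular this cusp is complete. Its translation subgroup is generated by $\mu=r_cr_{f_1}$ and an element $\lambda$ that goes once around the cycle.

\begin{lem}\label{hol}
Suppose given matching deformations of the pieces of $O$, depending continuously on small angles $\theta_i\ge0$, one for each cycle, and trivial at $\theta=0$. Then they define a continuous deformation of the holonomy of $O$. For $\theta_i>0$, with a positively oriented choice of signs, the complex lengths of $\mu_i$ and $\lambda_i$ are
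\[
2\ii\,\theta_i\qquad\text{and}\qquad-\sum\ell,
\]
where the sum is over the terminals in the $i$th cycle.
\end{lem}

\begin{proof}
The group $\pi_1O$ is the fundamental group of a graph of groups. The vertex groups are the Coxeter groups of the pieces, extended by $A$ in the case of a gate. The edge groups are the reflection groups of the glued faces. The inner products responsible for the Coxeter relations are constant, so the deformed vectors define representations of the vertex groups.

At a port, the frames of \eqref{normal} provide an isometry between the two rings. At a triangle, the two triples of vectors have the same Gram matrix, of signature $(2,1)$. So there is a unique isometry matching the triples and taking the outward unit normal of one to the inward unit normal of the other. All these isometries are continuous deformations of the original gluing maps, and they combine the vertex representations into a representation of $\pi_1O$.

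The element $\mu_i$ rotates through $2\theta_i$ about the line common to $c$ and $f_1$. The isometries at the triangles match $c$ with $c$ and $f_1$ with $f_1$, and lay the segments of length $\ell$ end to end. So $\lambda_i$ fixes both vectors and translates along that line by $\sum\ell$.
\end{proof}

\subsection{Trees}

Let $T$ be a tree with leaves $1,\dots,k$, where $k\ge2$, and with all other vertices trivalent. Place a terminal at each leaf and a gate at each other vertex, and glue ports along the edges of $T$. Call the result $O_T$. We write $x_l,\xi_l,\eta_l,\ell_l$ for the data of the terminal at leaf $l$.

\begin{lem}\label{tree}
There are deformations of the pieces of $O_T$, analytic in $\theta_1^2,\dots,\theta_k^2$ and trivial at $0$, that match at all ports and satisfy $x_l=1-\cos\theta_l$. For these, $\ell_l=\partial V_T/\partial\theta_l$, where
\begin{equation}\label{V}
V_T=\sum_lP(\theta_l)+\theta_1^2\cdots\theta_k^2\,U+\sum_m\Big(\prod_{l\ne m}\theta_l^4\Big)R_m .
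\end{equation}
Here $P(\theta)=\int_0^\theta wL(w^2,0)\,dw$, the functions $U,R_m$ are analytic in the $\theta_l^2$, $U(0)\ne0$, and $R_m$ does not depend on $\theta_m$. If $\kappa=1$, then every $R_m$ is zero.
\end{lem}

\begin{proof}
Take the inputs at all ports as unknowns. Each must equal the output at the facing port, which is given by Theorem \ref{mult} or Lemma \ref{terminal}. This is a fixed point equation. In its linearization with respect to the unknowns, each row is zero or has the single entry $Y_\xi(0)\in[0,1)$. So the implicit function theorem gives an analytic solution. Applying Theorem \ref{mult} inductively along the tree, we obtain
\begin{equation}\label{prod}
\xi_l\doteq\prod_{m\ne l}\eta_m .
\end{equation}

Next we show that $\sum\ell_l\,d\theta_l$ is closed. Glue $\Delta_4$ to $\Delta_2$ within each terminal, and if $\kappa=1$ also glue its two spare triangles to each other. The Gram matrices at spare triangles are constant, so Lemma \ref{hol} still applies, and any cusps other than the $k$ cycles stay complete. The orientation double cover is an orbifold of finite volume. It satisfies $\sum du_l\wedge dv_l=0$, since this form is multiplied by the degree on passing to a finite manifold cover, where there is a potential. By Lemma \ref{hol}, this is the required closedness.

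Let $V_T$ be the primitive vanishing at $0$. Regard $V^*=V_T-\sum P(\theta_l)$ as an analytic function of the variables $z_l=\theta_l^2\doteq x_l$. By Lemma \ref{terminal},
\begin{equation}\label{der}
2\,\partial V^*/\partial z_l=L(z_l,\xi_l)-L(z_l,0)\doteq\xi_l .
\end{equation}

Suppose $z_l=z_m=0$ with $l\ne m$. Near the origin we have $|\eta_l|\le\gamma|\xi_l|$ for a constant $\gamma<1$, by Lemma \ref{terminal}. We also have $|\xi_l|\le|\eta_m|$: this is an equality if $k=2$, and if $k\ge3$ the other factors in \eqref{prod} are small. The same inequalities hold with $l,m$ exchanged. Thus $\eta_l=\eta_m=0$, and by \eqref{prod} all of $\xi_1,\dots,\xi_k$ vanish.

By \eqref{der}, $V^*$ therefore vanishes to second order along $z_l=z_m=0$. So each monomial $z^\beta$ of $V^*$ has $\beta_l+\beta_m\ge2$ for all $l\ne m$. Either every $\beta_l$ is positive, or one is zero and all the others are at least $2$. This is \eqref{V}.

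By \eqref{der}, $U(0)\ne0$ if $z_2\cdots z_k$ has nonzero coefficient in $\xi_1$. For $k\ge3$ this follows from \eqref{prod}, because the $\xi_m$ have no linear terms and so $\eta_m=Y_x(0)x_m+\cdots$. For $k=2$, the coefficient of $x_2$ in $\xi_1=\eta_2$ is $Y_x(0)/(1-Y_\xi(0)^2)\ne0$.

If $\kappa=1$, then $\eta_m\doteq z_m$. By \eqref{prod} and \eqref{der}, $V^*$ vanishes on $z_m=0$, so $R_m=0$.
\end{proof}

For $\alpha\in\A$, choose a tree with $\sum_i\alpha_i$ leaves and give $\alpha_i$ of them the label $i$. Let $O_\alpha$ be its orbifold. Let $V_\alpha(\theta_1,\dots,\theta_n)$ be the function obtained from \eqref{V} by setting the variable of each leaf labelled $i$ equal to $\theta_i$. Then $\partial V_\alpha/\partial\theta_i$ is the sum of the lengths $\ell$ at the leaves labelled $i$.

If leaf $m$ has label $j$, the term containing $R_m$ becomes a multiple of $\theta^{4(\alpha-\delta_j)}$. If $\alpha_j\ge2$, this monomial is $\theta^{2\alpha}$ times the nonconstant monomial $\theta^{2(\alpha-2\delta_j)}$. The term can then be absorbed into $U$ without changing $U(0)$. If $\alpha_j=1$, the term does not involve $\theta_j$. Hence
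\begin{equation}\label{total}
\textstyle\sum_{\alpha\in\A}V_\alpha\ \text{ has the form \eqref{form} in the variables }\theta_i,
\end{equation}
and the last sum of \eqref{form} is absent if $\kappa=1$.

\section{Manifolds with prescribed potential}

\subsection{Exactly $n$ cusps}

\begin{proof}[Proof of Theorem \ref{pot}]
Take $\kappa=\frac12$.

\emph{The orbifold.} Besides the $O_\alpha$ we use a \emph{hub}, whose purpose is to make the construction connected. It consists of gates $W_1,\dots,W_n$, with port $2$ of $W_i$ glued to port $3$ of $W_{i+1}$, indices taken mod $n$. Port $1$ of $W_i$ is glued to a terminal labelled $i$.

Deform the hub by giving each gate input $0$ at ports $2$ and $3$, and giving $W_i$ input $Y(1-\cos\theta_i,0)$ at port $1$. By Theorem \ref{mult}, all outputs of the gates vanish. So we have matching deformations in which the $i$th terminal has angle $\theta_i$, input $0$, and length $P'(\theta_i)$.

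For each $i$, glue all the terminals labelled $i$, from the hub and from the $O_\alpha$, into one cycle. This gives a connected finite-volume orbifold $O$ without boundary and with exactly $n$ cusps. Put $V=\sum_iP(\theta_i)+\sum_\alpha V_\alpha$. By Lemma \ref{hol}, the holonomy of $O$ has a deformation in which $\mu_i$ and $\lambda_i$ have complex lengths $2\ii\,\theta_i$ and $-\partial V/\partial\theta_i$.

\emph{A manifold cover.} Map the group of each piece onto the symmetric group $\mathsf S_4$ as follows. For a terminal, send the reflections to transpositions by
\[
f_1\mapsto(14),\qquad f_2,f_4\mapsto(24),\qquad f_3\mapsto(34),\qquad c\mapsto(12).
\]
For a gate, with $1\le i\le3$, use
\[
e_0,Ae_0\mapsto(14),\qquad e_i\mapsto(34),\qquad Ae_i\mapsto(24),\qquad A\mapsto(23).
\]
Mirrors meeting at angle $\pi/3$ receive non-commuting transpositions, and the perpendicular pair $c,f_3$ receives disjoint ones. The second assignment is compatible with conjugation by $A$. So these are homomorphisms.

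They are injective on all point stabilizers. Indeed, these are the groups of faces and edges, the group $\langle A\rangle$, and the groups of the vertices $(c,f_2,f_3)$ and $(c,f_3,f_4)$, which map isomorphically onto $\mathsf S_4$. Orientation-reversing elements go to odd permutations. Hence each piece has a connected $24$-fold cover that is a manifold. It is a quotient of the product of the polyhedron with $\mathsf S_4$, where the identifications use right multiplication. We orient each sheet according to the sign of its permutation.

Every port receives the labels $(14),(24),(34),(24)$, and both triangles $\Delta_2,\Delta_4$ receive $(12),(14),(24)$. So each gluing of $O$ lifts to the covers, using the identity on $\mathsf S_4$.

The labels of a triangle generate the subgroup $H\cong\mathsf S_3$ fixing $3$, and the labels of $c$ and $f_1$ already generate $H$. So the preimage of a triangle has four components, indexed by the cosets $gH$. Each is an orientable surface of area $2\pi$ with one cusp, hence a once-punctured torus. The four annuli lying over the ideal vertex of a terminal are indexed by the same cosets.

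Let $g_0,\dots,g_3$ be the elements of the Klein four-group. Define a permutation of the set $\mathsf S_4$ by $g_p\gamma\mapsto g_{p+1}\gamma$, for $\gamma\in H$ and $p\in\Z/4$. It preserves signs, commutes with right multiplication by $H$, and permutes the four cosets cyclically. At one gluing in each cycle of terminals, use this permutation in place of the identity. We obtain a connected orientable manifold $M_1$ covering $O$, with exactly one cusp over each cusp of $O$. Its $i$th cusp group has basis $\mu_i^3,\lambda_i^4$.

For each $i$, choose one of the once-punctured tori $F_i$ meeting cusp $i$. Its boundary slope is $\mu_i^3$, and it meets $\lambda_i^4$ once. Intersection number with $\bigcup F_i$, taken mod $N$, defines an $N$-fold cyclic cover $M_N$ of $M_1$. This has exactly $n$ cusps, with bases $\mu_i^3,\lambda_i^{4N}$. Along our deformation,
\[
u_i=6\ii\,\theta_i,\qquad v_i=-4N\,\partial V/\partial\theta_i .
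\]
A holomorphic function is determined by its values on an open subset of $\ii\,\R^n$. So the potential of $M_N$ is
\[
\Phi(u)=-48\ii\,N\;V\big(u/(6\ii)\big),
\]
which has the form \eqref{form} by \eqref{total}. The $M_N$ have distinct volumes.

\emph{All hyperbolic fillings.} Filling $M_N$ along $\mu_i^3$ caps off a lift of $F_i$ to a closed torus. This torus is non-separating, since the longitude meets it once. Such a filling is never hyperbolic, whatever is done at the other cusps.

Every other slope of $M_N$ has coordinates $(p,q)$ with $q\ne0$, and projects to the class $(p,qN)$ on $M_1$. Fix a small polydisc on which the potential of $M_1$ converges. For $N$ large, every choice of such coefficients, or of $\infty$, at the $n$ cusps is realized by a structure on $M_1$ in this polydisc. The lift of this structure to $M_N$ has as its completion a hyperbolic structure on the given filling, and this structure is unique by Mostow--Prasad rigidity.
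\end{proof}

\subsection{Link complements}

\begin{proof}[Proof of Theorem \ref{link}]
Take $\kappa=1$. To ensure that every label is used, we add for each $i$ a two-leaved tree with both leaves labelled $i$. This changes only $P_i$.

A \emph{spacer} is a copy of $O_T$ for the two-leaved tree, in which the second terminal is held at $\theta=0$ and its triangles are left unglued. By Lemma \ref{tree}, its first terminal has length $P'(\theta)$. For each $i$, form a cycle in which the terminals labelled $i$ alternate with first terminals of spacers. Let $Z$ be the orientation double cover of the resulting orbifold. It is a hyperbolic manifold, possibly disconnected, with a torus cusp $T_i$ for each cycle. Its totally geodesic boundary consists of thrice-punctured spheres lying over the unglued triangles.

Lemma \ref{hol} deforms the holonomy of $Z$ with $u_i=2\ii\,\theta_i$ and $v_i=-\partial V/\partial\theta_i$, where $V$ is $\sum_\A V_\alpha$ plus functions of one variable. The groups of the boundary components change only by conjugation, since their Gram matrices are constant. It remains to complete $Z$ to a link complement.

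\emph{The fundamental group.} The group of a gate is a free product of five groups of order two, generated by $A$ and the four reflections of any one port. The group of a terminal is the free product of its port group with $\langle r_c\rangle$. By induction along the tree,
\[
\pi_1O_T=\Lambda*\langle r_{c_1}\rangle*\cdots*\langle r_{c_k}\rangle .
\]
Here $\Lambda$ contains all the port groups, and is a free product of groups of order two with orientation-reversing generators. So the orientation-preserving subgroup of $\pi_1O_T$ is free. It has a basis consisting of a basis of the orientation-preserving subgroup $\Lambda^+$ together with the $k$ elements $\mu=r_cr_{f_1}$ of the terminals.

The surfaces over $\Delta_2$ and $\Delta_4$ have groups $\langle\mu,r_{f_1}r_{f_2}\rangle$ and $\langle\mu,r_{f_1}r_{f_4}\rangle$. In a spacer, $r_{f_1}r_{f_2}$ and $r_{f_1}r_{f_4}$ belong to a basis of $\Lambda^+$.

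Form the free product of these free groups, over all trees and spacers, and add a stable letter and two relations for each gluing of triangles. The resulting group is the free product of the fundamental groups of the components of $Z$ with a free group. One relation from each gluing eliminates the generator $r_{f_1}r_{f_2}$ or $r_{f_1}r_{f_4}$ of the spacer involved. The other relations conjugate the generators $\mu$ to one another around each cycle. They reduce to the $n$ relations $[\mu_i,\lambda_i]=1$, where $\lambda_i$ is the product of the stable letters of the cycle and can replace one of them as a generator. So our group is the free product of $n$ copies of $\Z^2$ with a free group.

\emph{The embedding.} Regard $Z$ as a compact manifold by cutting off its cusps. It is orientable and irreducible. Cut it along disjoint discs until its boundary is incompressible. The nontrivial fundamental groups of the resulting pieces are then freely indecomposable and not infinite cyclic. By the uniqueness of free product decompositions, the pieces are balls and exactly $n$ copies of $T^2\times I$; see \cite{He}.

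Each $T_i$ is incompressible, so it is a boundary component of one of these products. No product is bounded by two of the $T_i$, since it would then be a whole component of $Z$. Hence filling each $T_i$ with a solid torus, with core $K_i$, turns $Z$ into a union of handlebodies. The boundary of each is a union of pairs of pants and cusp annuli. Embed these handlebodies disjointly in $S^3$, and let $C$ be the closure of their complement.

The manifold $C$ is connected and has no boundary spheres. By Myers' theorem \cite{My}, it contains a knot $J$ whose exterior is irreducible, boundary-irreducible, atoroidal and anannular. By Thurston's hyperbolization theorem for pared manifolds \cite{Mo}, this exterior has a finite-volume hyperbolic structure in which $J$ and the annuli are cusps and the pairs of pants are totally geodesic.

Thrice-punctured spheres are rigid, so this structure glues to that of $Z$ by isometries. The cross-sections of the rank-one cusps are flat annuli with geodesic boundary, so they fit together into flat tori. We obtain a complete finite-volume hyperbolic structure on the complement of the link formed by the $K_i$, the knot $J$, and the cores of the annuli.

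Our deformation of $Z$ changes the groups of the pants only by conjugation. It therefore extends to the link complement, with the representation of $\pi_1(C\setminus J)$ held fixed. Each cusp other than the $K_i$ retains a parabolic element, and so stays complete. The potential, restricted to the distinguished cusps, is thus $-4\ii\,V(u/(2\ii))$. By \eqref{total} it has the required form.
\end{proof}

The two constructions leave one gap between them. The terms $R_{\alpha,j}$ do not affect the isolation pattern, but they may destroy strong isolation between two sets of cusps whose union is not all of $[n]$. Theorem \ref{link} controls those relations as well, but only at the cost of extra cusps. Can Theorem \ref{pot} be achieved with all $R_{\alpha,j}=0$? Can the link in Theorem \ref{link} be chosen to have exactly $n$ components?

\end{document}
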